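\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\setlist{leftmargin=9mm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Op}{O_{\prec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pp}{\mathfrak{p}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

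\begin{document}

\title[Entrywise universality of GFOMs]{A short proof of entrywise universality for general first order methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han proved that the law of each coordinate of a general first order method depends on the underlying $n\times n$ random matrix only through its variance profile, up to an error $(\log n)^{O(t^3)}n^{-1/2}$ after $t$ iterations. His proof combines the Lindeberg principle with a recursive leave-$k$-out analysis of three derivatives of the iterates with respect to the matrix.

We give a short proof under the same hypotheses. It leaves out a single row and column, and never differentiates with respect to a matrix entry. The $t$ iterations are treated as one fixed point equation with a nilpotent linearization, so that operator norm bounds and a Schur complement replace all combinatorial expansions.

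The argument also improves the error to $(Ct)^{Ct^2}n^{-1/2}$, with no logarithmic factor. The same bound holds for the entrywise state evolution, for which Han obtained the rate $n^{-1/c^t}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview and main results}
Let $A$ be a symmetric $n\times n$ random matrix. A general first order method (GFOM), in the sense of \cite{CMW}, is an iteration
\begin{align}\label{eq:gfom}
z^{(s)}=A\,\mathsf{F}_s(z^{(0)},\ldots,z^{(s-1)})+\mathsf{G}_s(z^{(0)},\ldots,z^{(s-1)})\in\R^n,\qquad s=1,2,\ldots,
\end{align}
in which $\mathsf F_s$ and $\mathsf G_s$ act on each coordinate separately. Power iteration and approximate message passing (AMP) have this form. So do the usual gradient methods for regression, after symmetrization.

Let $A$ and $B$ have independent, centered, sub-Gaussian entries on the scale $n^{-1/2}$, with the same variances. The main theorem of Han \cite[Theorem 2.1]{Han} gives, for smooth $\psi$ and bounded $z^{(0)}$,
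\begin{align}\label{eq:han}
\max_{k\in[n]}\big|\E\psi(z_k^{(t)}(A))-\E\psi(z_k^{(t)}(B))\big|\le (C\log n)^{Ct^3}n^{-1/2},
\end{align}
together with a joint version for several coordinates. The variance profile is arbitrary, and $t$ may grow with $n$. These features underlie his applications to empirical risk minimization.

This paper gives a short, self-contained proof of that theorem. One argument yields two statements.
\begin{enumerate}
\item[(R1)] (\emph{Universality}). Theorem \ref{thm:univ} is Han's theorem in full generality, with $(C\log n)^{Ct^3}$ improved to $(Ct)^{Ct^2}$.
\item[(R2)] (\emph{State evolution}). Theorem \ref{thm:se} compares the coordinates of \eqref{eq:gfom} with their state evolution, with the same error $(Ct)^{Ct^2}n^{-1/2}$. The bound in \cite[Theorem 2.4]{Han} is $(C\log n)^{Ct^5}n^{-1/c^t}$.
\end{enumerate}
In \cite{Han} the state evolution is deduced from universality and the Gaussian AMP theory of \cite{BHX}. We prove (R2) directly, and (R1) follows by the triangle inequality. No result of \cite{Han} or \cite{BHX} is used. The only results quoted are the four standard inequalities in Section \ref{sec:conv}.

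\subsection{Proof techniques}
The proof in \cite{Han} exchanges all entries of the matrix, one at a time. There are of order $n^2$ exchanges, and each costs $n^{-3/2}$ times a third derivative. A bound $n^{-1/2}$ on a typical derivative would still leave a total of order one, so cancellations between the exchanges must be found as well. This leads to sums over paths and trees whose weights depend on $A$, and to the recursive leave-$k$-out estimates of \cite[Sections 7--8]{Han}.

We apply the central limit theorem to one row only, following the cavity method. Collect the $t$ values at site $k$ into a vector $x_k\in\R^t$. After a change of variables, \eqref{eq:gfom} becomes $x=Af(x)$. Three observations then give the proof.

\emph{Stability is automatic.} The Jacobian $D$ of $f$ is strictly triangular in time, so $(AD)^t=0$. Hence $(I-AD)^{-1}$ is bounded by a power of $1+\norm{A}$, however $D$ depends on $A$. An approximate solution of $x=Af(x)$ is therefore close to the true one.

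\emph{The effect of one row is linear up to $n^{-1/2}$.} Let $a$ be the $k$-th column of $A$. To first order, its effect on the other sites is $Ra\,f_k(x_k)$, where $R$ is a bounded matrix \emph{independent of $a$}. The entries of $Ra$ are then of order $n^{-1/2}$, which makes the Taylor remainder small. We obtain
\begin{align}\label{eq:intro_cavity}
x_k\approx\zeta_k+\hat b_kf_k(x_k),\qquad H_{kk}\approx\nabla f_k(x_k)(I+\hat b_kH_{kk}).
\end{align}
Here $\zeta_k$ is a sum of conditionally independent vectors, $H=(I-DA)^{-1}D$ is the response matrix, and $\hat b_k$ is a weighted average of the diagonal blocks of $H$. The second relation comes from the Schur complement formula.

\emph{The relations \eqref{eq:intro_cavity} close without loss in the rate.} Removing a row changes $\hat b_k$, and the empirical covariance that governs $\zeta_k$, by only $O(1/n)$. Both therefore concentrate at scale $n^{-1/2}$. Their means at time $s+1$ are determined by the laws of single sites at time $s$. A central limit theorem for $C^2$ test functions, valid for singular covariances, turns this into a \emph{linear} recursion for the error.

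\subsection{Further related literature}
The dynamical cavity method comes from physics \cite{MPV}. The closest rigorous work is that of Dandi, Gamarnik, Pernice and Zdeborov\'a \cite{DGPZ}, who use it to derive the mean-field equations of GFOMs without passing through AMP. The splitting of a coordinate into a Gaussian field and a reaction term, and the induction on time, are common to their proof and ours. Their main theorems are asymptotic, for i.i.d.\ entries and a fixed number of iterations. Their proof expands in individual matrix entries, and rests on bounds for mixed derivatives of arbitrary order, after a reduction to $C^\infty$ nonlinearities. Our contribution is an implementation that needs no such bounds and gives the rate $n^{-1/2}$ under the $C^3$ hypothesis of \cite{Han}.

Leave-one-out expansions were developed for regression estimators in \cite{EK}, and for AMP with a Gaussian variance profile in \cite{BHX}. For a different model, Nguyen, Lu and Sen \cite{NLS} also linearize the response to an inserted column and derive concentration from the leave-one-out construction. Step 1 of Section \ref{sec:loo} is the same elementary argument as in \cite[Proposition 6.2]{Han}.

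Our other tools are classical as well. The use of a Schur complement and concentration of quadratic forms to reach a self-consistent equation is modeled on proofs of local laws, such as \cite{AEK}, and so is the symbol $\prec$. The martingale decomposition by rows is standard in random matrix theory \cite{BS}. Exponential weights in time are familiar from differential equations, and are used for mean-field dynamics in \cite{CCM}. Lemma \ref{lem:clt} is a variant of known bounds from Stein's method \cite{CM,Raic}.

Universality of \emph{averages} over the coordinates has been proved by moment and diagram expansions \cite{BLM,WZF,GJKP}, by interpolation \cite{CL}, and by Lindeberg replacement under a fourth moment condition \cite{DK}. For Gaussian matrices, a non-asymptotic coupling of GFOMs is constructed in \cite{Reeves}.

\subsection{Organization}
Section \ref{sec:results} states the theorems, and Section \ref{sec:reduction} normalizes the iteration. Section \ref{sec:proof} derives the theorems from one set of leave-one-out estimates, which are proved in Section \ref{sec:loo}. Appendix \ref{sec:clt} proves the central limit theorem.

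\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$ and $v^{\otimes2}=vv^\top$. The symbol $\norm{\cdot}$ denotes the Euclidean norm of a vector and the operator norm of a matrix or multilinear map. The Frobenius and nuclear norms are $\norm{\cdot}_F$ and $\norm{\cdot}_*$. We set $\norm{X}_{L^p}=(\E\norm{X}^p)^{1/p}$ and $\norm{X}_{\psi_2}=\inf\{c>0:\E e^{X^2/c^2}\le2\}$, so that $\E X^2\le\norm{X}_{\psi_2}^2$. The $i$-th derivative of $g$ is $\nabla^ig$.

For $0\le s\le t$, let $\Pi_s$ be the orthogonal projection of $\R^t$ onto its first $s$ coordinates, and let $[M]_s=\Pi_sM\Pi_s$. Then
\begin{equation}\label{eq:tri}
\begin{aligned}
\Pi_sM&=[M]_s&&\text{if $M$ is lower triangular},\\
\Pi_{s+1}M&=\Pi_{s+1}M\Pi_s&&\text{if $M$ is strictly lower triangular}.
\end{aligned}
\end{equation}
A map $g:\R^t\to\R^t$ is \emph{causal} if $g(v)_s$ depends only on $v_1,\ldots,v_s$ for each $s$. It is \emph{strictly causal} if $g(v)_s$ depends only on $v_1,\ldots,v_{s-1}$.

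A vector $v\in(\R^t)^n$ has blocks $v_j\in\R^t$, and an $nt\times nt$ matrix $M$ has $t\times t$ blocks $M_{ij}$. An $n\times n$ matrix $A$ acts on $(\R^t)^n$ as $A\otimes I_t$.

\section{General first order methods: main results}\label{sec:results}

\subsection{Formal setup}
Fix $t,n,\pp\in\N$ and $K,\Lambda,\Lambda_\Psi\ge2$. The initialization $z^{(0)}$ is independent of the matrices. We condition on it throughout, and so treat it as deterministic. The $k$-th coordinate of $\mathsf F_s(z^{(0)},\ldots,z^{(s-1)})$ is $\mathsf F_{s,k}(z_k^{(0)},\ldots,z_k^{(s-1)})$, and likewise for $\mathsf G_s$. We make three assumptions.
\begin{enumerate}
\item[(A1)] $A$ is symmetric. Its entries $(A_{ij})_{i\le j}$ are independent and centered, with $\norm{A_{ij}}_{\psi_2}\le K/\sqrt n$.
\item[(A2)] For $s\in[t]$ and $k\in[n]$, each $\mathsf E\in\{\mathsf F_{s,k},\mathsf G_{s,k}\}$ is $C^3$ and $\Lambda$-Lipschitz, and $\abs{\partial^\alpha\mathsf E(v)}\le\Lambda(1+\norm{v})^{\pp}$ for $\abs{\alpha}\le3$.
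\item[(A3)] $S\subset[n]$ is nonempty, $\Psi\in C^2(\R^{S\times[t]})$, and
\[
\abs{\partial^\alpha\Psi(v)}\le\Lambda_\Psi\sum_{k\in S}\sum_{s\in[t]}(1+\abs{v_{k,s}})^{\pp}\qquad\text{for }\abs{\alpha}\le2.
\]
\end{enumerate}
These follow from the hypotheses of \cite[Theorem 2.1]{Han}, where $\Psi$ is also required to have a third derivative. Put $\sigma_{ij}^2=\E A_{ij}^2\le K^2/n$.

Let $z_k=(z_k^{(1)},\ldots,z_k^{(t)})\in\R^t$ and $z_S=(z_k)_{k\in S}$. Define a strictly causal map of $\R^t$ by $F_k(v)=(\mathsf F_{s,k}(z_k^{(0)},v_1,\ldots,v_{s-1}))_{s\in[t]}$, and define $G_k$ in the same way. The first $t$ steps of \eqref{eq:gfom} read
\begin{align}\label{eq:stacked}
z_k=\sum_{j\in[n]}A_{kj}F_j(z_j)+G_k(z_k),\qquad k\in[n].
\end{align}

\subsection{Universality}

\begin{theorem}\label{thm:univ}
Let $A$ and $B$ satisfy (A1), with $\E A_{ij}^2=\E B_{ij}^2$ for all $i,j$. Under (A2) and (A3), there is $c=c(\pp)$ such that
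\[
\big|\E\Psi(z_S(A))-\E\Psi(z_S(B))\big|\le\abs{S}^3\Lambda_\Psi\big(tK\Lambda(1+\norm{z^{(0)}}_\infty)\big)^{ct^2}n^{-1/2}.
\]
\end{theorem}

To recover Han's bound, put $L=K\Lambda(1+\norm{z^{(0)}}_\infty)\ge4$. We have $tL\le L^t$, and $L\le(L\log n)^2$ for $n\ge2$. The right side is therefore at most
\[
\abs{S}^3\Lambda_\Psi(L\log n)^{2ct^3}n^{-1/2},
\]
which is the estimate of \cite[Theorem 2.1]{Han}. (The condition $n\ge2$ is implicit there, since $\log1=0$.)

For fixed $t$ the rate $n^{-1/2}$ cannot be improved. If $\mathsf F_1\equiv1$, $\mathsf G_1\equiv0$ and the entries of $\sqrt nA$ have third moment $m_3$, then $\E(z_1^{(1)})^3=m_3n^{-1/2}$. When the other parameters are bounded, the error tends to zero for $t\ll(\log n/\log\log n)^{1/2}$.

\subsection{State evolution}
The following is \cite[Definition 2.3]{Han} in matrix notation.

\begin{definition}\label{def:se}
The state evolution consists of causal maps $\Theta_k$, strictly lower triangular matrices $\mathfrak b_k$, and independent vectors $\mathfrak Z_k\sim\mathcal N(0,\mathfrak Q_k)$ in $\R^t$, for $k\in[n]$, such that
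\begin{gather*}
\Theta_k(v)=v+\mathfrak b_kF_k(\Theta_k(v))+G_k(\Theta_k(v)),\\
\mathfrak Q_k=\sum_j\sigma_{kj}^2\E\big[(F_j\circ\Theta_j)(\mathfrak Z_j)^{\otimes2}\big],\qquad
\mathfrak b_k=\sum_j\sigma_{kj}^2\E\big[\nabla(F_j\circ\Theta_j)(\mathfrak Z_j)\big].
\end{gather*}
\end{definition}

These equations are a recursion in time. The leading $s\times s$ blocks of all $\mathfrak Q_j,\mathfrak b_j$ determine the first $s$ coordinates of $\Theta_j$. They therefore determine the first $s+1$ coordinates of $F_j\circ\Theta_j$, and then the leading blocks of size $s+1$.

\begin{theorem}\label{thm:se}
Under (A1)--(A3), there is $c=c(\pp)$ such that
\[
\big|\E\Psi(z_S(A))-\E\Psi\big((\Theta_k(\mathfrak Z_k))_{k\in S}\big)\big|\le\abs{S}^3\Lambda_\Psi\big(tK\Lambda(1+\norm{z^{(0)}}_\infty)\big)^{ct^2}n^{-1/2}.
\]
\end{theorem}

Definition \ref{def:se} involves $A$ only through $(\sigma_{ij}^2)$. Hence Theorem \ref{thm:se}, applied to $A$ and to $B$, implies Theorem \ref{thm:univ}. It remains to prove Theorem \ref{thm:se}. We take $(\mathfrak Z_k)$ independent of $A$.

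\section{Reduction to a normalized fixed point equation}\label{sec:reduction}

\subsection{Conventions and standard inequalities}\label{sec:conv}
Set
\[
N=\big(tK\Lambda(1+\norm{z^{(0)}}_\infty)\big)^t\ge4.
\]
For a random vector or matrix $X$ and a number $\epsilon>0$, we write $X\prec\epsilon$ or $X=\Op(\epsilon)$ if
\[
\norm{X}_{L^p}\le N^{C(p,\pp)}\epsilon\qquad\text{for every }p\ge1.
\]
The exponent depends only on $p$ and $\pp$. In particular, it is uniform over all site and time indices.

By H\"older's inequality, $X\prec\epsilon$ and $Y\prec\delta$ imply $XY\prec\epsilon\delta$, with no independence needed. By Minkowski's inequality, a sum of $m$ terms that are each $\Op(\epsilon)$ is $\Op(m\epsilon)$, and a vector with $n$ such blocks is $\Op(\sqrt n\,\epsilon)$. Since $t\le N$, bounds on $t\times t$ matrices can be checked entry by entry.

A possibly random $C^r$ function $g$ on $\R^t$ is \emph{$r$-tame} if there are $q=q(\pp)$ and $M\prec1$ such that
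\[
\max_{0\le i\le r}\norm{\nabla^ig(v)}\le M(1+\norm{v})^{q}\qquad\text{for all }v.
\]
Products and compositions of a bounded number of $r$-tame functions are $r$-tame. If $g$ is $2$-tame, $v,w\prec1$ and $v-w\prec\epsilon$, then Taylor's formula gives
\begin{align}\label{eq:taylor}
g(v)-g(w)\prec\epsilon,\qquad g(v)-g(w)-\nabla g(w)(v-w)\prec\epsilon^2.
\end{align}

We use the following inequalities, for $p\ge2$. In the first two, $\alpha\in\R^n$ has independent centered coordinates with $\norm{\alpha_j}_{\psi_2}\le K/\sqrt n$.
\begin{enumerate}
\item[(I1)] For fixed vectors $v_j$, $\norm{\sum_j\alpha_jv_j}_{L^p}\le C_pKn^{-1/2}(\sum_j\norm{v_j}^2)^{1/2}$. This is \cite[Proposition 2.6.1]{Ver} in each coordinate, followed by Minkowski's inequality.
\item[(I2)] For a fixed matrix $M$, $\norm{\alpha^\top M\alpha-\E\alpha^\top M\alpha}_{L^p}\le C_pK^2n^{-1}\norm{M}_F$. This is the Hanson--Wright inequality \cite{RV}.
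\item[(I3)] Under (A1), $\norm{A}_{L^p}\le CK\sqrt p$ with $C$ absolute \cite[Corollary 4.4.8]{Ver}.
\item[(I4)] For real martingale differences $d_k$, $\norm{\sum_kd_k}_{L^p}\le C_p(\sum_k\norm{d_k}_{L^p}^2)^{1/2}$. This follows from Burkholder's inequality \cite{Bur} and Minkowski's inequality.
\end{enumerate}

\subsection{Normalization of the iteration}
We rescale each time step to make the Lipschitz constants small, and then absorb $G_k$ into $F_k$.

\begin{lemma}\label{lem:inv}
If $g$ is deterministic, strictly causal and $C^3$, then $\gamma=(\id-g)^{-1}$ exists and is causal and $C^3$. If $g$ is also $\frac12$-Lipschitz and $3$-tame, then $\gamma$ is $2$-Lipschitz and $3$-tame.
\end{lemma}
\begin{proof}
The equation $\gamma(v)=v+g(\gamma(v))$ can be solved one coordinate at a time, which gives the first claim. For the second, $\norm{\gamma(0)}\le2\norm{g(0)}$, and $\nabla\gamma=(I-\nabla g\circ\gamma)^{-1}$ has norm at most $2$. Differentiating this identity expresses $\nabla^2\gamma$ and $\nabla^3\gamma$ as fixed polynomials in $\nabla\gamma$, $\nabla^2g\circ\gamma$ and $\nabla^3g\circ\gamma$.
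\end{proof}

Let $\lambda=1+4K^2\Lambda$ and $T=\diag(\lambda^{-1},\ldots,\lambda^{-t})$, so that $\norm{T^{-1}}\le N^3$. By (A2), the maps
\[
\tilde F_k(v)=TF_k(T^{-1}v),\qquad\tilde G_k(v)=TG_k(T^{-1}v)
\]
are $3$-tame. The $(s,r)$ entry of either Jacobian is at most $\Lambda\lambda^{r-s}\mathbf 1_{r<s}$ in absolute value. All absolute row and column sums are thus at most $\Lambda/(\lambda-1)$, so both maps are $1/(4K^2)$-Lipschitz. Put
\[
\Gamma_k=(\id-\tilde G_k)^{-1},\qquad f_k=\tilde F_k\circ\Gamma_k,\qquad x_k=T(z_k-G_k(z_k)).
\]
By Lemma \ref{lem:inv}, $\Gamma_k$ is $2$-Lipschitz and $3$-tame, and
\begin{align}\label{eq:f}
f_k\text{ is strictly causal, $3$-tame and $\kappa$-Lipschitz, where }\kappa=1/(2K^2).
\end{align}
With $f(x)=(f_j(x_j))_{j\in[n]}$, equation \eqref{eq:stacked} becomes
\begin{align}\label{eq:fp}
x=Af(x),\qquad z_k=T^{-1}\Gamma_k(x_k).
\end{align}

\subsection{Normalization of the state evolution}
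Put $Z_k=T\mathfrak Z_k$, $Q_k=T\mathfrak Q_kT$ and $b_k=T\mathfrak b_kT^{-1}$, and define
\[
\theta_k=(\id-b_kf_k)^{-1},\qquad X_k=\theta_k(Z_k),\qquad J_k(v)=\big(I-\nabla f_k(v)b_k\big)^{-1}\nabla f_k(v).
\]
The first equation of Definition \ref{def:se} says that $T\Theta_k(v)=\Gamma_k(\theta_k(Tv))$. Hence $TF_k(\Theta_k(v))=f_k(\theta_k(Tv))$. The chain rule gives $\nabla(f_k\circ\theta_k)=J_k\circ\theta_k$. Therefore $\Theta_k(\mathfrak Z_k)=T^{-1}\Gamma_k(X_k)$, and
\begin{align}\label{eq:se}
Q_k=\sum_j\sigma_{kj}^2\E\big[f_j(X_j)^{\otimes2}\big],\qquad b_k=\sum_j\sigma_{kj}^2\E J_j(X_j).
\end{align}
Note that $J_k=\sum_{r<t}(\nabla f_k\,b_k)^r\nabla f_k$ is strictly lower triangular. By \eqref{eq:tri} and strict causality,
\begin{align}\label{eq:causal}
[f_k(v)^{\otimes2}]_{s+1}\text{ and }[J_k(v)]_{s+1}\text{ depend only on }\Pi_sv\qquad(0\le s<t).
\end{align}

\begin{lemma}\label{lem:se}
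For every $k$, we have $\norm{b_k}\le1$ and $Q_k,X_k\prec1$. The maps $\theta_k$ and $J_k$ are $2$-tame.
\end{lemma}
\begin{proof}
Suppose $\norm{[b_j]_s}\le1$ for all $j$, which is trivial for $s=0$. From $J_j=\nabla f_j\,(I+b_jJ_j)$ and \eqref{eq:tri},
\[
\norm{[J_j]_{s+1}}\le\kappa\big(1+\norm{[J_j]_{s+1}}\big),\qquad\text{so}\qquad\norm{[J_j]_{s+1}}\le K^{-2}.
\]
By \eqref{eq:se}, $\norm{[b_k]_{s+1}}\le1$ for all $k$. Induction gives $\norm{b_k}\le1$ and $\norm{J_k}\le K^{-2}$.

By Lemma \ref{lem:inv}, $\theta_k$ is $3$-tame, so $J_k=\nabla(f_k\circ\theta_k)\circ(\id-b_kf_k)$ is $2$-tame. Finally, $f_j\circ\theta_j$ is $K^{-2}$-Lipschitz. By \eqref{eq:se}, the number $\mu=\max_k(\tr Q_k)^{1/2}$ satisfies $\mu\le K\max_j\norm{f_j(\theta_j(0))}+\mu/K$. Thus $\mu\prec1$, and $Q_k,Z_k,X_k\prec1$.
\end{proof}

\section{Proof of Theorem \ref{thm:se} via leave-one-out}\label{sec:proof}

\subsection{Leave-one-out estimates}
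Let $D$ be the block diagonal matrix with blocks $D_j=\nabla f_j(x_j)$. A product of $t$ strictly lower triangular $t\times t$ matrices vanishes, so $(DA)^t=0$. We may therefore define the \emph{response matrix}
\[
H=(I-DA)^{-1}D=\sum_{r<t}(DA)^rD,
\]
whose blocks are strictly lower triangular. The empirical counterparts of \eqref{eq:se} are
\[
\hat Q_\ell=\sum_j\sigma_{\ell j}^2f_j(x_j)^{\otimes2},\qquad\hat b_\ell=\sum_j\sigma_{\ell j}^2H_{jj}.
\]
Let $A^{[k]}$ be $A$ with its $k$-th row and column set to zero. A superscript $[k]$ marks a quantity computed from $A^{[k]}$ in place of $A$. For instance, $x^{[k]}$ is the unique solution of $x^{[k]}=A^{[k]}f(x^{[k]})$, and $x^{[k]}_k=0$. Put
\[
\zeta_k=\sum_{j\ne k}A_{kj}f_j(x_j^{[k]}).
\]

\begin{proposition}\label{prop:loo}
The following hold uniformly in $j,k,\ell\in[n]$.
\begin{enumerate}
\item[(a)] $x_j,\,x_j^{[k]},\,\zeta_k,\,H\prec1$. If $j\ne k$, then $x_j-x_j^{[k]}\prec n^{-1/2}$.
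\item[(b)] $\hat Q_\ell-\hat Q_\ell^{[k]}\prec n^{-1}$ and $\hat b_\ell-\hat b_\ell^{[k]}\prec n^{-1}$.
\item[(c)] We have
\begin{align}
x_k&=\zeta_k+\hat b_kf_k(x_k)+\Op(n^{-1/2}),\label{eq:cav_x}\\
H_{kk}&=D_k(I+\hat b_kH_{kk})+\Op(n^{-1/2}).\label{eq:cav_H}
\end{align}
\end{enumerate}
\end{proposition}

This is proved in Section \ref{sec:loo}.

\subsection{A central limit theorem}
We will use $J_k$ as a test function, and it has only two derivatives. The next lemma, proved in Appendix \ref{sec:clt}, gives the rate $n^{-1/2}$ for such functions. It needs no lower bound on the covariance.

\begin{lemma}\label{lem:clt}
Let $\alpha$ be as in (I1), and fix $v_1,\ldots,v_n\in\R^t$. Let $\xi=\sum_j\alpha_jv_j$, $\Sigma=\cov(\xi)$ and $Z\sim\mathcal N(0,Q)$. Suppose $h\in C^2(\R^t)$ satisfies $\norm{\nabla^2h(v)}_F\le M(1+\norm{v})^q$. Then
\[
\abs{\E h(\xi)-\E h(Z)}\le C_qMV^{q+2}\big(\sqrt{t/n}+\norm{\Sigma-Q}_F\big),
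\]
where $V=1+K\big(n^{-1}\sum_j\norm{v_j}^4\big)^{1/4}+(\tr Q)^{1/2}$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:se}}
For $0\le s\le t$, define the deterministic error
\[
e_s=n^{-1/2}+\max_{k\in[n]}\Big(\norm{[\E\hat Q_k-Q_k]_s}+\norm{[\E\hat b_k-b_k]_s}\Big).
\]

\noindent(\textbf{Step 1}: concentration). Let $U$ be an entry of $\hat Q_\ell$ or $\hat b_\ell$. Let $\E_k$ denote conditional expectation given $(A_{ij})_{i,j\le k}$. Since $U^{[k]}$ does not involve row $k$, we have $\E_kU^{[k]}=\E_{k-1}U^{[k]}$. Hence
\[
U-\E U=\sum_{k\in[n]}(\E_k-\E_{k-1})(U-U^{[k]}).
\]
By Proposition \ref{prop:loo}(b) and (I4), this is $\Op(n^{-1/2})$. Consequently
\begin{align}\label{eq:conc}
[\hat Q_k-Q_k]_s\prec e_s,\qquad[\hat b_k-b_k]_s\prec e_s.
\end{align}

\noindent(\textbf{Step 2}: replacing one site). Let $\mathcal G_k$ be generated by $A^{[k]}$ and $(Z_j)_{j\ne k}$. Let $\psi:\R^t\to\R$ be a $\mathcal G_k$-measurable, $2$-tame function with $\psi=\psi\circ\Pi_s$. We claim that
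\begin{align}\label{eq:one_site}
\E\psi(x_k)-\E\psi(X_k)\prec e_s.
\end{align}
The function $h=\psi\circ\theta_k$ is $2$-tame, and $h=h\circ\Pi_s$ because $\theta_k$ is causal. Let $w=x_k-b_kf_k(x_k)\prec1$. Then $\psi(x_k)=h(w)$ and $\psi(X_k)=h(Z_k)$. By \eqref{eq:cav_x}, \eqref{eq:tri} and \eqref{eq:conc},
\[
\Pi_s(w-\zeta_k)=[\hat b_k-b_k]_sf_k(x_k)+\Op(n^{-1/2})\prec e_s.
\]
So $h(w)-h(\zeta_k)\prec e_s$, by \eqref{eq:taylor}.

Row $k$ of $A$ and the vector $Z_k$ are independent of $\mathcal G_k$. By Proposition \ref{prop:loo}(b) and \eqref{eq:conc},
\[
\cov(\Pi_s\zeta_k\mid\mathcal G_k)=\big[\hat Q_k^{[k]}-\sigma_{kk}^2f_k(0)^{\otimes2}\big]_s=[Q_k]_s+\Op(e_s).
\]
Apply Lemma \ref{lem:clt} conditionally on $\mathcal G_k$, with $\alpha_j=A_{kj}$, $v_j=\mathbf 1_{j\ne k}\Pi_sf_j(x_j^{[k]})$ and $Q=[Q_k]_s$. Here $M,V\prec1$. Taking expectations gives $\E h(\zeta_k)-\E h(Z_k)\prec e_s$, and \eqref{eq:one_site} follows.

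\medskip
\noindent(\textbf{Step 3}: the recursion in time). Subtract $D_kb_kH_{kk}$ from both sides of \eqref{eq:cav_H}. Then multiply by $(I-D_kb_k)^{-1}$, which has norm at most $2$. This gives
\[
H_{kk}-J_k(x_k)=J_k(x_k)(\hat b_k-b_k)H_{kk}+\Op(n^{-1/2}).
\]
Let $s<t$. By \eqref{eq:tri}, $\Pi_{s+1}J_k(x_k)(\hat b_k-b_k)=\Pi_{s+1}J_k(x_k)[\hat b_k-b_k]_s$. So \eqref{eq:conc} yields $[H_{kk}-J_k(x_k)]_{s+1}\prec e_s$. By \eqref{eq:causal}, we may apply \eqref{eq:one_site} to each entry of $[J_k]_{s+1}$ and $[f_k^{\otimes2}]_{s+1}$. We obtain, for every $k$,
\[
\big[\E H_{kk}-\E J_k(X_k)\big]_{s+1}\prec e_s,\qquad\big[\E f_k(x_k)^{\otimes2}-\E f_k(X_k)^{\otimes2}\big]_{s+1}\prec e_s.
\]
Multiply by $\sigma_{\ell k}^2$, sum over $k$, and use \eqref{eq:se}. The result is $e_{s+1}\le N^Ce_s$, where $C=C(\pp)$ does not depend on $s$. Since $e_0=n^{-1/2}$,
\begin{align}\label{eq:et}
e_t\le N^{Ct}n^{-1/2}.
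\end{align}

\noindent(\textbf{Step 4}: several sites). Relabel the sites so that $S=[m]$, and put
\[
\Phi(v_1,\ldots,v_m)=\frac1{m\Lambda_\Psi}\Psi\big((T^{-1}\Gamma_k(v_k))_{k\in[m]}\big).
\]
By (A3), the derivatives of $\Phi$ in the $k$-th block satisfy, for some $C=C(\pp)$,
\begin{align}\label{eq:Phi}
\max_{0\le i\le2}\norm{\nabla_k^i\Phi(v)}\le N^C(1+\norm{v_k})^C\cdot\frac1m\sum_{\ell\in[m]}(1+\norm{v_\ell})^{\pp}.
\end{align}
We replace the $x_k$ by the $X_k$ one at a time. Let $W_k=(X_1,\ldots,X_k,x_{k+1},\ldots,x_m)$ and
\[
\psi_k(v)=\Phi\big(X_1,\ldots,X_{k-1},v,x^{[k]}_{k+1},\ldots,x^{[k]}_m\big).
\]
By \eqref{eq:Phi} and Proposition \ref{prop:loo}(a), changing one argument $x_\ell$ with $\ell>k$ to $x_\ell^{[k]}$ changes $\Phi$ by $\Op(n^{-1/2})$. Thus
\[
\Phi(W_{k-1})-\psi_k(x_k)\prec mn^{-1/2},\qquad\Phi(W_k)-\psi_k(X_k)\prec mn^{-1/2}.
\]
The function $\psi_k$ is $\mathcal G_k$-measurable, and it is $2$-tame by \eqref{eq:Phi}. So \eqref{eq:one_site} with $s=t$ gives $\E\Phi(W_{k-1})-\E\Phi(W_k)\prec me_t$. Summing over $k\in[m]$ and multiplying by $m\Lambda_\Psi$, we find
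\[
\E\Psi(z_S)-\E\Psi\big((\Theta_k(\mathfrak Z_k))_{k\in S}\big)\prec m^3\Lambda_\Psi e_t.
\]
The theorem follows from \eqref{eq:et} and the definition of $N$. \qed

\section{Proof of the leave-one-out estimates in Section \ref{sec:proof}}\label{sec:loo}

Fix $k$, and use a prime in place of the superscript $[k]$. Let $a$ and $\iota$ be the $nt\times t$ matrices with blocks $a_j=\mathbf 1_{j\ne k}A_{jk}I_t$ and $\iota_j=\mathbf 1_{j=k}I_t$. Then
\begin{align}\label{eq:split}
A-A'=a\iota^\top+\iota(a^\top+A_{kk}\iota^\top).
\end{align}
This matrix has rank at most $2t$. Also $\norm{a},\norm{A'}\le\norm{A}\prec1$ and $A_{kk}\prec n^{-1/2}$. Since $a$ is independent of $A'$, (I1) shows that
\begin{align}\label{eq:linear}
Ma\prec\epsilon n^{-1/2}\quad\text{if $M\prec\epsilon$ is $A'$-measurable and has at most $t$ rows.}
\end{align}

\subsection{A stability estimate}

\begin{lemma}\label{lem:stab}
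Let $\rho=(1+\norm{A})^t$ and $W\in\{A,A'\}$. Let $\bar D$ be block diagonal, with strictly lower triangular blocks of norm at most $1$. Then $\rho\prec1$, and both $(I-W\bar D)^{-1}$ and $(I-\bar DW)^{-1}$ have norm at most $\rho$. Moreover, for all $v,w\in(\R^t)^n$,
\begin{align}\label{eq:stab}
\norm{v-w}\le\rho\,\big\lVert(v-Wf(v))-(w-Wf(w))\big\rVert.
\end{align}
\end{lemma}
\begin{proof}
By (I3), $\norm{\rho}_{L^p}\le(1+CK\sqrt{pt})^t$ for $p\ge2$, so $\rho\prec1$. Since $(W\bar D)^t=(\bar DW)^t=0$, both inverses are finite Neumann series, of norm at most $\sum_{r<t}\norm{A}^r\le\rho$. For \eqref{eq:stab}, take $\bar D=\int_0^1\nabla f(w+\tau(v-w))\,\mathrm d\tau$. The vector on the right is then $(I-W\bar D)(v-w)$.
\end{proof}

In particular, the matrices $H$ and
\[
R=(I-A'D')^{-1},\qquad H'=D'R,\qquad\tilde H=(I-DA')^{-1}D
\]
are all $\Op(1)$. Both $R$ and $H'$ are $A'$-measurable.

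\subsection{Proof of Proposition \ref{prop:loo}}\mbox{}

\noindent(\textbf{Step 1}: a priori bounds). Comparing $x'$ with $0$ in \eqref{eq:stab} gives $\norm{x'}\le\rho\norm{A'f(0)}\prec\sqrt n$. So $f(x')\prec\sqrt n$, and $\zeta_k=a^\top f(x')\prec1$ by \eqref{eq:linear}. Next compare $x$ with $x'$, taking $W=A$. By \eqref{eq:split} and $x_k'=0$,
\[
\norm{x-x'}\le\rho\norm{(A-A')f(x')}=\rho\big\lVert af_k(0)+\iota(\zeta_k+A_{kk}f_k(0))\big\rVert\prec1.
\]
In particular $x_k\prec1$. Since $k$ was arbitrary, $x_j\prec1$ for every $j$, and then also $x_j'\prec1$.

\medskip
\noindent(\textbf{Step 2}: linear response). Let $u=f_k(x_k)\prec1$, and let $x^\circ$ be $x$ with its $k$-th block set to zero. The equations \eqref{eq:fp} at the sites $j\ne k$ say that
\[
x^\circ-A'f(x^\circ)=au.
\]
We compare $x^\circ$ with $x'+\eta$, where $\eta=Rau$. Applying \eqref{eq:linear} to the block rows of $R$ gives
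\begin{align}\label{eq:deloc}
(Ra)_j\prec n^{-1/2},\qquad\text{hence}\qquad\eta_j\prec n^{-1/2}\qquad(j\in[n]).
\end{align}
By \eqref{eq:taylor}, each block of $r=f(x'+\eta)-f(x')-D'\eta$ is $\Op(n^{-1})$. So $r\prec n^{-1/2}$. Since $x'=A'f(x')$ and $(I-A'D')\eta=au$,
\[
(x'+\eta)-A'f(x'+\eta)=au-A'r.
\]
Now \eqref{eq:stab} with $W=A'$ gives, in the Euclidean norm of $(\R^t)^n$,
\begin{align}\label{eq:lin}
x^\circ-x'=Rau+\Op(n^{-1/2}).
\end{align}
Together with \eqref{eq:deloc}, this completes the proof of (a).

We record two consequences of \eqref{eq:lin}. First, $f$ is Lipschitz, so $f(x^\circ)=f(x')+H'au+\Op(n^{-1/2})$. Since $x_k=a^\top f(x^\circ)+A_{kk}u$,
\begin{align}\label{eq:xk}
x_k=\zeta_k+(a^\top H'a)u+\Op(n^{-1/2}).
\end{align}
Second, for any $A'$-measurable, $2$-tame functions $g_j:\R^t\to\R$,
\begin{align}\label{eq:sum}
\sum_{j\in[n]}\big(g_j(x_j)-g_j(x_j')\big)\prec1.
\end{align}
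To see this, note that the row vector $\gamma=(\nabla g_j(x_j'))_{j\in[n]}$ is $A'$-measurable and $\gamma\prec\sqrt n$. The term $j=k$ is $\Op(1)$, and each other term has a Taylor remainder $\Op(n^{-1})$. The sum therefore equals
\[
\gamma(x^\circ-x')+\Op(1)=(\gamma Ra)u+\Op(1),
\]
and $\gamma Ra\prec1$ by \eqref{eq:linear}. Taking for $g_j$ an entry of $n\sigma_{\ell j}^2f_j^{\otimes2}$ proves the bound for $\hat Q_\ell$ in (b).

\medskip
\noindent(\textbf{Step 3}: the response matrix). Let $\Delta=D-D'$. By (a) and \eqref{eq:taylor}, $\Delta_j\prec n^{-1/2}$ for $j\ne k$, while $\Delta_k\prec1$. With \eqref{eq:deloc}, this gives
\begin{align}\label{eq:Delta}
\norm{\Delta}_F\prec1,\qquad\Delta Ra\prec n^{-1/2}.
\end{align}
We use the resolvent identities
\begin{align}\label{eq:res}
H-\tilde H=H(A-A')\tilde H,\qquad\tilde H-H'=(I+\tilde HA')\Delta R.
\end{align}
The first is checked by multiplying on the left by $I-DA$. The second follows from $(I-DA')(\tilde H-H')(I-A'D')=\Delta$ and $(I-DA')^{-1}=I+\tilde HA'$. Substituting the second identity into itself once, we get
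\[
H-H'=(I+H'A')\Delta R+E,\qquad E=H(A-A')\tilde H+(I+\tilde HA')\Delta RA'\Delta R.
\]
The first term of $E$ is $\Op(1)$ and has rank at most $2t$. The second has nuclear norm at most $\Op(1)\norm{\Delta}_F^2$. Hence $\norm{E}_*\prec1$.

Each entry of $n(\hat b_\ell-\hat b_\ell')$ has the form $\tr(P(H-H'))$, where $P$ is deterministic and $\norm{P}\le K^2$. The matrix $M=RP(I+H'A')$ is $A'$-measurable and $M\prec1$. Since $\Delta$ is block diagonal,
\[
\tr(P(H-H'))=\sum_{j\in[n]}\tr(M_{jj}\Delta_j)+\Op(1).
\]
The sum is $\Op(1)$ by \eqref{eq:sum} with $g_j(v)=\tr(M_{jj}\nabla f_j(v))$. This completes the proof of (b).

\medskip
\noindent(\textbf{Step 4}: the cavity equations). Each entry of $a^\top H'a$ is a quadratic form in $(A_{kj})_{j\ne k}$. Its matrix is $A'$-measurable, with Frobenius norm at most $\sqrt n\norm{H'}$. By (I2), (b) and $\sigma_{kk}^2H_{kk}'\prec n^{-1}$,
\begin{align}\label{eq:quad}
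a^\top H'a=\sum_{j\ne k}\sigma_{kj}^2H_{jj}'+\Op(n^{-1/2})=\hat b_k+\Op(n^{-1/2}).
\end{align}
Inserting this in \eqref{eq:xk} proves \eqref{eq:cav_x}.

Finally, let $Y=H\iota-\iota H_{kk}$ be the $k$-th block column of $H$ with its $k$-th block set to zero. The $k$-th block column of the identity $H=D+DAH$ splits into
\[
Y=D(A'Y+aH_{kk}),\qquad H_{kk}=D_k(I+a^\top Y+A_{kk}H_{kk}).
\]
The first equation gives $Y=\tilde HaH_{kk}$, so
\[
H_{kk}=D_k\big(I+(a^\top\tilde Ha+A_{kk}I)H_{kk}\big).
\]
By \eqref{eq:res} and \eqref{eq:Delta}, $a^\top(\tilde H-H')a=a^\top(I+\tilde HA')\Delta Ra\prec n^{-1/2}$. Now \eqref{eq:quad} gives \eqref{eq:cav_H}. \qed

\appendix

\section{Proof of Lemma \ref{lem:clt}}\label{sec:clt}

Let $\xi_j=\alpha_jv_j$, and let $\xi_j'$ be an independent copy of $\xi_j$. Let $Y=\Sigma^{1/2}g$ with $g\sim\mathcal N(0,I_t)$. We take $\alpha$, $(\xi_j')$, $g$ and $Z$ mutually independent. By (I1) and Gaussian moment bounds, each of $\xi,\xi_j,Y,Z$ has $L^p$ norm at most $C_pV$.

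\medskip
\noindent(\textbf{Step 1}: from $Y$ to $Z$). For $\omega\in(0,\pi/2)$, Gaussian integration by parts gives
\[
\frac{\mathrm d}{\mathrm d\omega}\E h(Y\cos\omega+Z\sin\omega)=\sin\omega\cos\omega\,\E\tr\big((Q-\Sigma)\nabla^2h(Y\cos\omega+Z\sin\omega)\big).
\]
Hence $\abs{\E h(Y)-\E h(Z)}\le C_qMV^q\norm{\Sigma-Q}_F$.

\medskip
\noindent(\textbf{Step 2}: from $\xi$ to $Y$). Put
\[
U=\xi\cos\omega+Y\sin\omega,\qquad\varphi(\omega)=\E h(U),\qquad\mathcal H(v)=\E\nabla^2h(v\cos\omega+Y\sin\omega).
\]
Gaussian integration by parts and $\Sigma=\sum_j\cov(\xi_j')$ give
\[
\E\langle\nabla h(U),Y\rangle=\sin\omega\sum_j\E\langle\xi_j',\mathcal H(\xi)\xi_j'\rangle.
\]
Next expand $\nabla h(U)$ around $\xi_j=0$. The constant term contributes nothing to $\E\langle\nabla h(U),\xi_j\rangle$, because $\xi_j$ is centered and independent of $(\xi-\xi_j,Y)$. In the remainder we may replace $\xi_j$ by $\xi_j'$, keeping $\xi-\xi_j$ fixed. With $w_j=\tau\xi_j'-\xi_j$, this gives
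\[
\E\langle\nabla h(U),\xi_j\rangle=\cos\omega\int_0^1\E\langle\xi_j',\mathcal H(\xi+w_j)\xi_j'\rangle\,\mathrm d\tau.
\]
Since $\varphi'(\omega)=\E\langle\nabla h(U),Y\cos\omega-\xi\sin\omega\rangle$, we conclude that
\begin{align}\label{eq:phi}
\varphi'(\omega)=\sin\omega\cos\omega\sum_j\int_0^1\E\big\langle\xi_j',\big(\mathcal H(\xi)-\mathcal H(\xi+w_j)\big)\xi_j'\big\rangle\,\mathrm d\tau.
\end{align}

Let $\Sigma^{-1/2}$ be the pseudo-inverse of $\Sigma^{1/2}$. For $w$ in the range of $\Sigma$, shifting $v$ by $w$ in the definition of $\mathcal H$ is the same as shifting $g$ by $\cot\omega\,\Sigma^{-1/2}w$. Differentiating the density of $g$, we get
\[
\partial_w\mathcal H(v)=\cot\omega\,\E\big[\nabla^2h(v\cos\omega+Y\sin\omega)\langle g,\Sigma^{-1/2}w\rangle\big].
\]
This has norm at most $C_qM\cot\omega\,(V+\norm{v})^q\norm{\Sigma^{-1/2}w}$. Since $\cov(\xi_j)\preceq\Sigma$, the vector $w_j$ lies in the range of $\Sigma$ almost surely. So \eqref{eq:phi} and H\"older's inequality with exponents $4,4,2$ yield
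\begin{align*}
\abs{\varphi'(\omega)}&\le C_qM\sum_j\sup_{\tau\in[0,1]}\E\Big[\norm{\xi_j'}^2\big(V+\norm{\xi}+\norm{w_j}\big)^q\norm{\Sigma^{-1/2}w_j}\Big]\\
&\le C_qMV^q\sum_j\frac{K^2\norm{v_j}^2}{n}\,\norm{\Sigma^{-1/2}\xi_j}_{L^2}.
\end{align*}
Finally, $\sum_j\norm{\Sigma^{-1/2}\xi_j}_{L^2}^2=\operatorname{rank}\Sigma\le t$. By the Cauchy--Schwarz inequality, $\abs{\varphi'(\omega)}\le C_qMV^{q+2}\sqrt{t/n}$. Integrating over $\omega$ bounds $\abs{\E h(\xi)-\E h(Y)}$, and Step 1 finishes the proof. \qed

\end{document}
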